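\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, times}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{topsep=2pt, itemsep=0pt, label=$(\arabic*)$}

\newcommand{\xx}{\mathcal{X}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\gm}{\mathbb{G}_{m}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\ba}{\mathbf{A}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\bn}{\mathbf{N}}
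\newcommand{\br}{\mathbf{R}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\ql}{\mathbf{Q}_{\ell}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf A short proof of two purity criteria\\ for the affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Z.~Chen has shown that, granted purity for the proper Levi subgroups, an affine Springer fiber for $\gl_{d}$ is cohomologically pure exactly when its $\xi$-stable quotient is, and exactly when all the local Hilbert schemes of its spectral curve are.
We give a short local proof, which uses no versal deformation, no decomposition theorem and no support theorem.
A transfer argument shows that the homology of each local Hilbert scheme injects into that of the affine Springer fiber, so the second criterion needs no hypothesis on the Levi subgroups.
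The first criterion follows from a one-sided estimate on the weights of the homology supported on the unstable locus.
\end{abstract}

\tableofcontents

\section{Introduction}

The ground field $k$ is either $\bc$ or a finite field. We write $\co=k[\![\ep]\!]$, and $F$ for its field of fractions. To a regular semisimple element $\gamma$ of the Lie algebra of $G=\gl_{d}$ over $F$, Kazhdan and Lusztig \cite{kl} attach the \emph{affine Springer fiber}
$$
\xx_{\gamma}=\{\text{lattices } L\subset F^{d} \text{ such that }\gamma L\subset L\}.
$$
The \emph{purity hypothesis} of Goresky, Kottwitz and MacPherson \cite{gkm} predicts that $H^{i}(\xx_{\gamma})$ is pure of weight $i$. As $\xx_{\gamma}$ is not of finite type, one would like to test the hypothesis on smaller spaces, and two candidates have been proposed.

The first is a quotient. Let $\rS$ be the maximal $F$-split torus in the centralizer of $\gamma$, let $M_{0}$ be its centralizer in $G$, and let $\cl(M_{0})$ be the set of Levi subgroups containing $M_{0}$. Adapting a construction of Chaudouard and Laumon \cite{cl1}, Chen \cite{chen-xi, chen-truncate} attaches to a generic parameter $\xi$ an open subset $\xx_{\gamma}^{0,\xi}$ of the space $\xx_{\gamma}^{0}$ of $\gamma$-stable lattices of index $0$, and forms $\xx_{\gamma}^{0,\xi}/\rS$. The second is a sequence of closed subvarieties: identify $F^{d}$ with $F[\gamma]$, and put
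$$
\xx_{\gamma}(n)=\{L\in \xx_{\gamma}\mid L\subset \co[\gamma],\ \dim_{k}(\co[\gamma]/L)=n\}.
$$
In answer to questions of Laumon and Waldspurger, Chen proved that both candidates work.

\begin{mainthm}[Chen \cite{chen}, Theorem 1]\label{main}
Assume the purity of the affine Springer fiber $\xx_{\gamma}^{M}$ for all $M\in \cl(M_{0})$ other than $G$. Then the following conditions are equivalent:
\begin{enumerate}
\item $\xx_{\gamma}$ is cohomologically pure;
\item $\xx_{\gamma}^{0,\xi}/\rS$ is cohomologically pure;
\item $\xx_{\gamma}(n)$ is cohomologically pure for every $n\in \bn$.
\end{enumerate}
\end{mainthm}

The proof in \cite{chen}, the only one known to us, is global and is carried out over $\bc$. It completes the spectral curve to a reducible projective curve, takes a miniversal deformation, and applies the decomposition theorem to the relative compactified Jacobian and to the relative Hilbert schemes. The summands are then matched by means of the support theorems of Chaudouard-Laumon \cite{cl2} and of Migliorini-Shende-Viviani \cite{msv}, and of a local study of the strata of the base.

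We give a proof which uses none of this, and which applies equally over finite fields of any characteristic. Besides the standard formalism of cohomology and weights and the elementary theory of torus quotients, it has two inputs: the smoothness of the Hilbert scheme of the plane, and Braden's theorem on $\gm$-actions. Conditions $(2)$ and $(3)$ are compared with $(1)$ separately. For $(3)$, we prove a statement in which neither weights nor Levi subgroups appear.

\begin{mainthm}\label{injective}
For every $n$, the map $H_{*}(\xx_{\gamma}(n))\to H_{*}(\xx_{\gamma})$ is injective.
\end{mainthm}

Indeed, a component of $\xx_{\gamma}$ is the limit of the $\xx_{\gamma}(n)$ under $L\mapsto \ep L$. This map is a degeneration of the map adding $d$ distinct points to a subscheme of the plane, and a transfer which forgets points undoes it up to lower terms. This is the argument of Dold \cite{dold} for symmetric products, applied to configuration spaces by McDuff \cite{mcduff}. The closest earlier results are those of Rennemo \cite{rennemo} and Kivinen \cite{kivinen}. Using versal deformations and correspondences in the style of Nakajima \cite{nakajima} and Grojnowski \cite{groj}, they construct operators on the homology of the Hilbert schemes of a complex projective locally planar curve, and their commutation relations imply that adding a smooth point is injective. Theorem \ref{injective} is a local counterpart of this fact.

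For $(2)$, we split purity into two inequalities on the weights. One of them is automatic for $\xx_{\gamma}$ and for the quotient. The other is insensitive to passing to a torus bundle, and it is insensitive to removing the unstable locus because of the following estimate.

\begin{mainthm}\label{unstable}
Under the assumption of theorem $\ref{main}$, the relative homology $H_{i}(\xx_{\gamma}^{0},\xx_{\gamma}^{0,\xi})$ has weights $\le -i$ for every $i$.
\end{mainthm}

The proof follows the method of Atiyah-Bott \cite{ab} and Kirwan \cite{kirwan}, with a coarse form of the Harder-Narasimhan reduction of \cite{chen-xi, chen-truncate}. The space $\xx_{\gamma}$ is singular, but by Braden's theorem \cite{braden} a vector bundle which goes back to \cite[\S5]{kl} can play the role of the normal bundle of a stratum. The Harder-Narasimhan reduction is considered in a remark of \cite[\S3.3]{chen}, and set aside because it seemed to control only the stack $[\xx_{\gamma}/\rS]$. It succeeds here because we compute the cohomology with supports in the strata.

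We do not revisit the microlocal results of \cite[\S4]{chen}, and we do not prove the purity hypothesis itself.

\subsection*{Notations and conventions}

\paragraph{(1)}
We assume that $\xx_{\gamma}$ is not empty, as otherwise there is nothing to prove. As in \cite{chen}, we take $\gamma$ block diagonal, with entries in $\co$, for the decomposition $F^{d}=E_{1}\oplus\cdots\oplus E_{r}$ into simple $F[\gamma]$-modules. Then $\rS=\gm^{r}$ acts by scalars on the blocks. Once this decomposition is fixed, \emph{we replace $k$ by its algebraic closure}; the simplicity of the $E_{i}$ will not be used again. Spaces of lattices carry their reduced structure.

\paragraph{(2)}
Cohomology has coefficients in $\ql$, with $\ell$ invertible in $k$. Weights are those of mixed Hodge theory \cite{hodge3}, or those of Frobenius for a model over a finite field \cite{weil2}. For an ind-variety $Y$ and an open subset $Y'$, we set
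$$
H_{i}(Y,Y')=\varinjlim_{V}H^{i}(V,V\cap Y')^{\vee},\qquad H_{i}(Y)=H_{i}(Y,\emptyset),
$$
where $V$ runs over the locally closed subvarieties of finite type. Filtered colimits being exact, the usual long exact sequences and the K\"unneth formula hold for these groups, and are strictly compatible with the weights. We call $Y$ \emph{cohomologically pure}, or just \emph{pure}, if each $H_{i}(Y)$ is pure of weight $-i$, i.e. if its dual $H^{i}(Y)$ is pure of weight $i$.

\paragraph{(3)}
For $I\subset\{1,\dots,r\}$, let $E_{I}=\bigoplus_{i\in I}E_{i}$, and for $b\in \br^{r}$ let $b_{I}=\sum_{i\in I}b_{i}$. The \emph{index} $\ind(L)$ of a lattice $L\subset E_{I}$ is $\val(\det g)$, where $L=g(\co^{d}\cap E_{I})$. Let $\xx_{I}$ be the space of $\gamma$-stable lattices in $E_{I}$, and $\xx_{I}^{e}$ its open and closed part of index $e$; for $I=\{1,\dots,r\}$ we write $\xx_{\gamma}^{e}$. Since $k$ is algebraically closed, $F[\gamma]^{\times}$ contains an element whose determinant has valuation $1$, so the $\xx_{\gamma}^{e}$ are all isomorphic. A set of lattices is \emph{bounded} if its members lie between two fixed lattices.

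\paragraph{(4)}
We fix $\xi\in \br^{r}$ with sum $0$ and \emph{generic}, meaning that $\xi_{I}\notin\bz$ for $\emptyset\ne I\subsetneq\{1,\dots,r\}$.

\section{The truncations and the Hilbert scheme of the plane}

In this section we construct a transfer on the Hilbert schemes of the plane, restrict it to the $\xx_{\gamma}(n)$, and deduce theorem \ref{injective}.

\subsection{The transfer for the Hilbert scheme of the plane}

Let $\ch_{n}$ be the Hilbert scheme of subschemes of length $n$ of $\ba^{2}$.

\begin{thm}[Fogarty \cite{fogarty}, Theorem 2.4]
The scheme $\ch_{n}$ is smooth and connected, of dimension $2n$.
\end{thm}

For $0\le m\le n$, let $\Gamma_{m,n}\subset \ch_{m}\times\ch_{n}$ be the closure of the set of pairs $Z'\subset Z$ with $Z$ reduced, and let $p,q$ be its two projections. It has pure dimension $2n$, and $\Gamma_{n,n}$ is the diagonal. It is closed in the incidence scheme $\{Z'\subset Z\}$, so $q$ is proper. As $\ch_{n}$ is smooth of dimension $2n$, the fundamental class of $\Gamma_{m,n}$ is a morphism $\ql\to q^{!}\ql$, or by adjunction a morphism $Rq_{*}\ql\to\ql$. By proper base change, every morphism $g:T\to\ch_{n}$ gives rise to a \emph{trace}
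$$
\tr:H^{*}(g^{*}\Gamma_{m,n})\to H^{*}(T),\qquad g^{*}\Gamma_{m,n}:=\Gamma_{m,n}\times_{\ch_{n}}T,
$$
and these traces commute with pull-back along any morphism $T'\to T$.

Let $\Omega\subset\ch_{n}\times(\ba^{2})^{d}$ be the open set of the $(Z,z_{1},\dots,z_{d})$ such that the $z_{i}$ are distinct and lie outside $Z$. Let $u:\Omega\to\ch_{n+d}$ be the union and $v:\Omega\to\ch_{n}$ the projection. For $A\subset\{1,\dots,d\}$, put $z_{A}=\{z_{i}\mid i\in A\}$.

\begin{lem}\label{factor}
For $m\le n$, the maps $Z'\mapsto Z'\sqcup z_{A}$ define an isomorphism over $\Omega$
$$
\bigsqcup_{|A|\le m}v^{*}\Gamma_{m-|A|,\,n}\xrightarrow{\ \sim\ }u^{*}\Gamma_{m,\,n+d}.
$$
Over any $\Omega$-scheme, the trace of the right hand side is the sum of the traces of the terms on the left.
\end{lem}

\begin{proof}
A flat family of subschemes of a disjoint union is the same as a flat family in each piece. This gives the isomorphism for the incidence schemes, and it respects the condition that $Z$ be reduced. The map $v$ is smooth, and $u$ is \'etale because a deformation of a disjoint union is a deformation of each piece. It remains to note that closures and fundamental classes commute with smooth base change.
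\end{proof}

\subsection{Application to the truncated affine Springer fibers}

\begin{prop}\label{surjective}
The map $\ep:\xx_{\gamma}(n)\to\xx_{\gamma}(n+d)$, $L\mapsto\ep L$, induces a surjection in cohomology.
\end{prop}

\begin{proof}
Take $N\ge n+d$ larger than the valuation of the discriminant of $\gamma$. Choose $f\in k[x,y]$, monic of degree $d$ in $y$, with $f(\ep,y)\equiv\det(y-\gamma)$ modulo $\ep^{N}$. Its discriminant in $y$ is non-zero, so the curve $C=\{f=0\}$ is finite, flat and generically \'etale of degree $d$ over the $x$-line. An ideal of colength $m$ in $\co[\gamma]$ contains $\ep^{m}$. Hence for $m\le N$ we may identify
$$
\xx_{\gamma}(m)=\{Z\in\ch_{m}\mid Z\subset C,\ Z\text{ is supported on }x=0\},
$$
and the map $\ep$ sends an ideal $\ka\subset k[C]$ to $x\ka$. The conditions on $Z$ pass to its subschemes, so for $m\le m'\le N$ we get a \emph{transfer}
$$
\tau_{m,m'}=\tr\circ\, p^{*}:H^{*}(\xx_{\gamma}(m))\to H^{*}(\xx_{\gamma}(m')),\qquad \tau_{m,m}=\mathrm{id}.
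$$
We claim that for $m\le n$ and $\alpha\in H^{*}(\xx_{\gamma}(m))$, there are classes $\alpha_{A}\in H^{*}(\xx_{\gamma}(m-|A|))$ such that
\begin{equation}\label{dold}
\ep^{*}\tau_{m,\,n+d}(\alpha)=\tau_{m,n}(\alpha)+\sum_{0<|A|\le m}\tau_{m-|A|,\,n}(\alpha_{A}).
\end{equation}
By induction on $m$, this shows that the image of $\ep^{*}$ contains that of $\tau_{m,n}$, and the case $m=n$ is the proposition.

To prove the claim, we move the line $x=0$ to $x=t$. Let $B$ be the strict Henselization of the $t$-line at $0$, and $\bar\eta$ a geometric generic point of $B$. Consider
$$
g:\xx_{\gamma}(n)\times B\to\ch_{n+d},\qquad \ka\mapsto(x-t)\ka .
$$
It is a morphism, since $\co_{C}/(x-t)\ka$ is an extension of $\co_{C}/(x-t)$ by $\co_{C}/\ka$, which are locally free of ranks $d$ and $n$ over the base.

Let $Y\to B$ be the Hilbert scheme of subschemes of length $m$ of the finite $B$-scheme $\{f=x^{n}(x-t)=0\}$. It is proper over $B$, with reduced special fiber $\xx_{\gamma}(m)$. By proper base change, $\alpha$ extends uniquely to a class $\tilde\alpha\in H^{*}(Y)$. As $x^{n}(x-t)\in(x-t)\ka$, the projection $p$ maps $g^{*}\Gamma_{m,\,n+d}$ to $Y$, and we can form
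$$
\beta=\tr(p^{*}\tilde\alpha)\in H^{*}(\xx_{\gamma}(n)\times B)=H^{*}(\xx_{\gamma}(n)).
$$
This class can be computed on either geometric fiber of the constant family $\xx_{\gamma}(n)\times B$. At $t=0$ we have $g=\ep$, so $\beta$ is the left hand side of (\ref{dold}). At $\bar\eta$, the line $x=t$ cuts $C$ in $d$ distinct points $z_{1},\dots,z_{d}$ outside $x=0$, and $g(Z)=u(Z,z_{1},\dots,z_{d})$. Lemma \ref{factor} gives $\beta=\sum_{|A|\le m}\tau_{m-|A|,\,n}(\alpha_{A})$, where $\alpha_{A}$ is the pull-back of $\tilde\alpha$ along
$$
\xx_{\gamma}(m-|A|)\times\bar\eta\to Y,\qquad Z'\mapsto Z'\sqcup z_{A}.
$$
For $A=\emptyset$, this map extends to the inclusion $\xx_{\gamma}(m)\times B\subset Y$. So $\alpha_{\emptyset}$ can also be computed at $t=0$, where it equals $\alpha$. This proves (\ref{dold}).
\end{proof}

\begin{proof}[Proof of theorem $\ref{injective}$]
Let $e=n+\ind(\co[\gamma])$. The variety $\ep^{-j}\xx_{\gamma}(n+jd)$ consists of the lattices of $\xx_{\gamma}^{e}$ contained in $\ep^{-j}\co[\gamma]$. These varieties exhaust $\xx_{\gamma}^{e}$, whence
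\begin{equation}\label{limit}
H_{*}(\xx_{\gamma}^{e})=\varinjlim_{j}H_{*}(\xx_{\gamma}(n+jd)),
\end{equation}
with transition maps $\ep_{*}$. They are injective by proposition \ref{surjective}.
\end{proof}

\section{The $\xi$-stable locus and its complement}

In this section, which is independent of the previous one, we compare the $\xi$-stable locus first with its quotient and then with $\xx_{\gamma}^{0}$. The $\xi$-stable locus is not pure in general, so we begin with the weaker property that it can have.

\subsection{A one-sided notion of purity}

\begin{defn}
An ind-variety, or a pair $(Y,Y')$, is \emph{half-pure} if its homology in degree $i$ has weights $\le -i$ for every $i$.
\end{defn}

\begin{lem}\label{half}
\leavevmode
\begin{enumerate}
\item An ind-projective ind-variety is half-pure if and only if it is pure.
\item A product of two half-pure ind-varieties is half-pure.
\item If $(Y,Y')$ is half-pure, then $Y$ is half-pure if and only if $Y'$ is.
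\item If $P\to Y$ is a torsor under a torus, then $P$ is half-pure if and only if $Y$ is.
\end{enumerate}
\end{lem}

\begin{proof}
For a projective variety, $H_{i}$ has weights $\ge -i$ by \cite{hodge3, weil2}, which gives $(1)$. The K\"unneth formula gives $(2)$. For $(3)$, the outer terms of the exact sequence
$$
H_{i+1}(Y,Y')\to H_{i}(Y')\to H_{i}(Y)\to H_{i}(Y,Y')
$$
have weights $\le -i$. For $(4)$, we factor the torsor and assume that the torus is $\gm$. Consider the Gysin sequence
$$
H_{i-1}(Y)(1)\to H_{i}(P)\to H_{i}(Y)\to H_{i-2}(Y)(1).
$$
If $Y$ satisfies the bound in degrees $<i$, the outer terms have weights $\le -i$, so $P$ satisfies it in degree $i$ if and only if $Y$ does. Both implications follow by induction on $i$.
\end{proof}

\subsection{The $\xi$-stable quotient}

For $K\subset\{1,\dots,r\}$ and $L\in\xx_{K}$, put
$$
\phi_{L}(I)=\xi_{I}-\ind(L\cap E_{I}),\qquad I\subset K.
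$$
This is upper semicontinuous in $L$, as is the dimension of the intersection of a varying subspace with a fixed one. The lattices $L\cap E_{I}$ and $L\cap E_{J}$ have intersection $L\cap E_{I\cap J}$, and their sum lies in $L\cap E_{I\cup J}$. Therefore
\begin{equation}\label{super}
\phi_{L}(I)+\phi_{L}(J)\le\phi_{L}(I\cap J)+\phi_{L}(I\cup J).
\end{equation}

By definition, a lattice $L\in\xx_{\gamma}^{0}$ is \emph{$\xi$-stable} if $\xi$ lies in the convex hull of the vectors $H_{P}(L)\in \bz^{r}$. Here $P$ runs over the parabolic subgroups with Levi factor $M_{0}$, i.e. over the orderings of $\{1,\dots,r\}$, and $H_{P}(L)$ is the vector with sum $\ind(L\cap E_{I})$ over each initial segment $I$. Edmonds' theorem \cite{edmonds} says that for any submodular function $h$ with $h(\emptyset)=0$, the convex hull of the vectors so constructed is defined by the inequalities $b_{I}\le h(I)$, with equality for the full set. It applies to $h(I)=\ind(L\cap E_{I})$ by (\ref{super}), so
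\begin{equation}\label{stable}
\xx_{\gamma}^{0,\xi}=\{L\in\xx_{\gamma}^{0}\mid\phi_{L}(I)\le 0\text{ for all }I\}.
\end{equation}
As $\xi$ is generic, these inequalities are strict for $\emptyset\neq I\subsetneq\{1,\dots,r\}$. The next proposition is proved by the argument that \cite{chen-xi} gives for a split maximal torus.

\begin{prop}\label{git}
The quotient $\xx_{\gamma}^{0,\xi}/\rS$ is ind-projective, and $\xx_{\gamma}^{0,\xi}$ is a torsor over it under the torus $\rS/\gm$.
\end{prop}

\begin{proof}
A small change of $\xi$ does not affect (\ref{stable}), so we take $\xi$ rational. It suffices to treat, for each $N$, the lattices of $\xx_{\gamma}^{0}$ between $\ep^{N}\co^{d}$ and $\ep^{-N}\co^{d}$. They form a closed subvariety of the Grassmannian of $Nd$-dimensional subspaces $W$ of $\ep^{-N}\co^{d}/\ep^{N}\co^{d}=\bigoplus_{i}Q_{i}$, where $Q_{i}$ comes from $E_{i}$. Put $b_{i}=N\dim E_{i}-\xi_{i}$, so that $\dim(W\cap Q_{I})-b_{I}=\phi_{L}(I)$. Subtracting the rational character $b$ from the Pl\"ucker weights gives a linearization for $\rS/\gm$.

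Let $\lambda\in\bz^{r}$ be a cocharacter, let $l_{1}>\cdots>l_{s}$ be its distinct values, and let $I_{j}=\{i\mid\lambda_{i}\ge l_{j}\}$. The lowest $\lambda$-weight in the Pl\"ucker vector of $W$ is the weight of the graded space of $W$ for the flag $(Q_{I_{j}})_{j}$, namely
$$
\sum_{j<s}(l_{j}-l_{j+1})\,\phi_{L}(I_{j}).
$$
By the Hilbert-Mumford criterion \cite[Theorem 2.1]{git}, the semistable locus and the stable locus are both given by (\ref{stable}). So the action on this locus is proper, with a projective geometric quotient.

The stabilizer of $L$ in $\rS$ is the group scheme of units of the subalgebra of $k^{r}$ preserving $L$. This subalgebra is spanned by idempotents, and a non-trivial idempotent would give $\phi_{L}(I)+\phi_{L}(I^{c})=0$ for a non-empty proper subset $I$, contrary to stability. Hence $\rS/\gm$ acts freely, and the quotient map is a torsor \cite[Proposition 0.9]{git}.
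\end{proof}

\subsection{The unstable strata and their Morse groups}

For the sake of induction, we treat all the spaces $\xx_{K}^{e}$ at once. Fix $K\ne\emptyset$ and $e\in\bz$. On $\xx_{K}^{e}$ we have $\phi_{L}(\emptyset)=0$ and $\phi_{L}(K)=\xi_{K}-e$. Let $c_{0}=\max(0,\xi_{K}-e)$, and let $c_{1}<c_{2}<\cdots$ be the elements of the discrete set $\bigcup_{I\subset K}(\xi_{I}+\bz)$ which exceed $c_{0}$. The open sets
$$
\cv_{j}=\{L\in\xx_{K}^{e}\mid\phi_{L}(I)\le c_{j}\text{ for all }I\subset K\}
$$
exhaust $\xx_{K}^{e}$. We denote $\cv_{0}$ by $\cu_{K}^{e}$. For $K=\{1,\dots,r\}$ and $e=0$, it is $\xx_{\gamma}^{0,\xi}$.

For $j\ge 1$, the complement $\cv_{j}-\cv_{j-1}$ is the union of the \emph{strata}
$$
\Sigma_{I,a}=\{L\in\cv_{j}\mid\ind(L\cap E_{I})=a\},\qquad\emptyset\ne I\subsetneq K,\quad a\in\bz,\quad \xi_{I}-a=c_{j}.
$$
Each is closed in $\cv_{j}$, being defined there by $\phi_{L}(I)\ge c_{j}$. Given $I$, we write $I'=K-I$, $L'=L\cap E_{I}$, and $L''$ for the projection of $L$ to $E_{I'}$.

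\begin{lem}\label{strata}
The strata in $\cv_{j}-\cv_{j-1}$ are disjoint. A lattice $L\in\xx_{K}^{e}$ lies in $\Sigma_{I,a}$ if and only if $(L',L'')\in\cu_{I}^{a}\times\cu_{I'}^{e-a}$.
\end{lem}

\begin{proof}
Suppose that $\phi_{L}$ attains its maximum $c_{j}$ at $I$ and at $J$. By (\ref{super}), it does so at $I\cap J$ and $I\cup J$ as well. Then $\xi_{D}\in\bz$ for $D=(I\cup J)-(I\cap J)$. Since $c_{j}>0$, the set $I\cap J$ is not empty, so $D\ne\{1,\dots,r\}$. Genericity forces $D=\emptyset$, that is $I=J$.

Now suppose that $\ind(L')=a$. Then $L\in\Sigma_{I,a}$ means that $\phi_{L}(J)\le\phi_{L}(I)$ for all $J\subset K$. By (\ref{super}), it is enough to require this for $J\subset I$ and for $J\supset I$. The first set of conditions says that $L'\in\cu_{I}^{a}$, because $\phi_{L'}(I)=c_{j}>0$. For $J\subset I'$ we have $\phi_{L''}(J)=\phi_{L}(I\cup J)-\phi_{L}(I)$, so the second says that $\phi_{L''}\le 0$. This is the condition $L''\in\cu_{I'}^{e-a}$, because $\phi_{L''}(I')=\xi_{K}-e-c_{j}<0$.
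\end{proof}

To work with varieties of finite type, we use the local finiteness of affine Springer fibers \cite{kl}, in the following form.

\begin{lem}\label{bounded}
The space $\xx_{K}^{e}$ is an increasing union of bounded $\rS$-invariant open subsets.
\end{lem}

\begin{proof}
Decompose $E_{K}=\bigoplus_{\nu}D_{\nu}$ into simple $F[\gamma]$-modules, and measure indices in $D_{\nu}$ against a fixed lattice. The conditions $\ind(L\cap D_{\nu})\ge -N$, for all $\nu$, define invariant open sets which exhaust $\xx_{K}^{e}$. Let $R$ be the normalization of $\co[\gamma]$, a product of discrete valuation rings, and choose $c$ with $\ep^{c}R\subset\co[\gamma]$. Then $\ep^{c}RL\subset L\subset RL$, and $RL$ is a direct sum of lattices in the $D_{\nu}$, each determined by its index $n_{\nu}$. On one of our open sets, the first inclusion bounds every $n_{\nu}$ from below, and the second bounds their sum from above. So $RL$ takes finitely many values, and the set is bounded.
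\end{proof}

\begin{thm}[Braden \cite{braden}, Theorem 1 and \S\S2--3]\label{braden}
Let $\gm$ act on a smooth projective variety $P$, let $P_{0}$ be a connected component of the fixed locus, and let $V\subset P$ be an invariant locally closed subvariety. Put $V_{0}=V\cap P_{0}$, and let $V^{+}$, resp. $V^{-}$, be the locally closed set of the points $x\in V$ such that $t\cdot x$ tends to a point of $V_{0}$ as $t\to 0$, resp. as $t\to\infty$. Then restriction to $V^{+}$ is an isomorphism of cohomology with supports
$$
H^{*}_{V^{-}}(V)\xrightarrow{\ \sim\ }H^{*}_{V_{0}}(V^{+}).
$$
\end{thm}

This is the statement on global sections of Braden's isomorphism for the constant sheaf of $V$, viewed as an equivariant sheaf on the smooth variety $P-(\overline{V}-V)$. Being a restriction map, the isomorphism respects the weights.

\begin{prop}\label{morse}
Let $\delta$ be the valuation of the determinant of the operator $\psi(h)=\gamma h-h\gamma$ on $\Hom_{F}(E_{I},E_{I'})$, which is invertible as $\gamma$ has distinct eigenvalues. Then
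$$
H_{i}(\cv_{j},\,\cv_{j}-\Sigma_{I,a})\cong H_{i-2\delta}\big(\cu_{I}^{a}\times\cu_{I'}^{e-a}\big)(\delta).
$$
\end{prop}

\begin{proof}
Let $\gm\subset\rS$ act with weight $0$ on $E_{I}$ and weight $1$ on $E_{I'}$, so that
$$
\lim_{t\to\infty}t\cdot L=L'\oplus L''.
$$
Embed $O=\cu_{I}^{a}\times\cu_{I'}^{e-a}$ in the fixed locus by the direct sum. By lemma \ref{strata}, $\Sigma_{I,a}$ is the set of lattices whose limit at $\infty$ lies in $O$, and $O$ is the set of fixed points of $\cv_{j}$ whose first summand has index $a$.

Let $V\subset\cv_{j}$ be a bounded invariant open subset. We apply theorem \ref{braden} in a Grassmannian $P$ containing $V$, with $V_{0}=V\cap O$. An invariant open set which contains a limit of an orbit contains the orbit. Hence $V^{+}$ and $V^{-}$ consist of \emph{all} the lattices in $\xx_{K}^{e}$ whose limit at $0$, resp. at $\infty$, lies in $V_{0}$.

We claim that $V^{+}\to V_{0}$ is a vector bundle of rank $\delta$. The points of $P$ which tend to $P_{0}$ at $0$ form a vector bundle over $P_{0}$, consisting of graphs of linear maps. Over $V_{0}$, stability under $\ep$ and $\gamma$ is a linear condition on these maps, so $V^{+}$ is the kernel of a morphism of vector bundles. Its fiber at $L_{1}\oplus L_{2}$ consists of the graphs of the elements of
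$$
\Hom_{\co[\gamma]}(L_{1},E_{I'}/L_{2})=\psi^{-1}(H)/H,\qquad H=\Hom_{\co}(L_{1},L_{2}).
$$
This space has dimension $\delta$ at every point. As $V_{0}$ is reduced, the claim follows.

Theorem \ref{braden} and the Thom isomorphism now give
$$
H^{i}_{V^{-}}(V)\cong H^{i}_{V_{0}}(V^{+})\cong H^{i-2\delta}(V_{0})(-\delta),
$$
compatibly with enlarging $V$. By lemma \ref{bounded}, the $V_{0}$ exhaust $O$, so the $V^{-}$ are open subsets exhausting $\Sigma_{I,a}$. By excision, the left hand side depends only on the open subset $V^{-}$ of $\Sigma_{I,a}$. We conclude by taking duals and passing to the limit.
\end{proof}

\begin{rem}
For $\gamma=\mathrm{diag}(0,\ep)$, the space $\xx_{\gamma}^{0}$ is an infinite chain of projective lines, and $\xx_{\gamma}^{0,\xi}$ is the open orbit $\gm$ in one of them. It is half-pure but not pure. Each stratum is an affine line through a node, and the vector bundle in the proof is the other affine line through this node.
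\end{rem}

\section{Consequences for the cohomological purity}

It remains to put the results of the two previous sections together.

\begin{proof}[Proof of theorem $\ref{unstable}$]
For $\emptyset\ne I\subsetneq\{1,\dots,r\}$, the space $\xx_{I}$ is a retract of $\xx_{I}\times\xx_{I^{c}}=\xx_{\gamma}^{M}$, where $M=\gl(E_{I})\times\gl(E_{I^{c}})$. So it is pure by assumption.

We show by induction on $|K|$ that all the pairs $(\xx_{K}^{e},\cu_{K}^{e})$ are half-pure; the theorem is the case $K=\{1,\dots,r\}$, $e=0$. For $\emptyset\ne I\subsetneq K$ and $a\in\bz$, the pair $(\xx_{I}^{a},\cu_{I}^{a})$ is half-pure by induction, and $\xx_{I}^{a}$ is pure. Hence $\cu_{I}^{a}$ is half-pure by lemma \ref{half}$(3)$. The strata in $\cv_{j}-\cv_{j-1}$ are closed and disjoint, so $H_{*}(\cv_{j},\cv_{j-1})$ is the direct sum of the groups computed in proposition \ref{morse}; the sum is empty if $|K|=1$. By lemma \ref{half}$(2)$, each pair $(\cv_{j},\cv_{j-1})$ is therefore half-pure. The exact sequence of a triple shows that each $(\cv_{j},\cv_{0})$ is half-pure, and we let $j$ tend to infinity.
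\end{proof}

\begin{proof}[Proof of theorem $\ref{main}$]
Theorem \ref{injective} shows that $(1)$ implies $(3)$. Conversely, $(3)$ implies $(1)$ by the formula (\ref{limit}), all the $\xx_{\gamma}^{e}$ being isomorphic. The assumption on the Levi subgroups is not needed here.

For the equivalence of $(1)$ and $(2)$, we have
$$
\xx_{\gamma}^{0}\text{ is half-pure}\iff\xx_{\gamma}^{0,\xi}\text{ is half-pure}\iff\xx_{\gamma}^{0,\xi}/\rS\text{ is half-pure}.
$$
The first equivalence follows from theorem \ref{unstable} and lemma \ref{half}$(3)$, the second from proposition \ref{git} and lemma \ref{half}$(4)$. The spaces at the two ends are ind-projective, so by lemma \ref{half}$(1)$ they are half-pure if and only if they are pure.
\end{proof}

\end{document}
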